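\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\G}{\mathbf G}
\newcommand{\T}{\mathbf T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bS}{\overline S}

\begin{document}
\title[Characters of oppositeness modules]{Characters of oppositeness modules for finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

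\begin{abstract}
By a theorem of Sin, the $p$-rank of an oppositeness relation in the building of a finite group of Lie type in characteristic $p$ is the dimension of a simple module. We compute this dimension in closed form in two settings. The first comprises subspaces of every dimension in orthogonal and Hermitian polar spaces, and two-step flags in projective spaces, for every odd $p$. The second comprises every node of every simply laced diagram, including $E_6$, $E_7$ and $E_8$, for large $p$. There a single formula gives the character in terms of the weights of a fundamental module of the quantum affine algebra. It is an upper bound whenever $p$ exceeds the Coxeter number, and is exact in that range at minuscule and adjoint nodes.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, let $\G$ be a simple, simply connected algebraic group over $k$, defined over $\F_q$ with $q=p^t$, and let $G=\G(\F_q)$. We fix a maximal torus $\T$, with character lattice $X$, root system $R$ and Weyl group $W$. The simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\omega_i$ are indexed by $I=\{1,\dots,\ell\}$, as in Bourbaki. We write $h$ for the Coxeter number, $L(\lambda)$ for the simple module of highest weight $\lambda$, and $\chi(\mu)$ for the Weyl character of an arbitrary $\mu\in X$. Other notation for algebraic groups follows \cite{Jantzen}.

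A type in the building of $G$ can be viewed as a nonempty Frobenius-stable subset of $I$. Let $\varpi$ be the sum of the corresponding fundamental weights, and let $A$ be the matrix of oppositeness between objects of this type and objects of the opposite type. The main theorem of \cite{Sin} says that the image of $A$ over $k$ is a simple $kG$-module. It is identified in \cite[\S5]{Sin} with $L((q-1)\varpi)$, a tensor product of $t$ Frobenius twists of $L((p-1)\varpi)$. Hence
\begin{equation}\label{rank}
\rank_pA=\bigl(\dim L((p-1)\varpi)\bigr)^t .
\end{equation}
The theorem does not say what this dimension is. Our purpose is to supply it, together with the character in most cases.

Closed formulas have been available for a short list of geometries. They are known for subspaces of a projective space \cite{Sin04} and of a symplectic space \cite{SZ}. Arslan and Sin \cite{AS} treated points of orthogonal and Hermitian spaces, and lines of the $5$-dimensional Hermitian space. The minuscule node of $E_6$ is worked out in \cite{Sin}. A few further values appear in \cite{ISX}, where $p$-ranks are used to bound partial spreads and partial ovoids. The computations in \cite{AS} and \cite{Sin} apply the Jantzen sum formula to one family of weights at a time. For very large $p$, Lusztig's formula gives an algorithm, but it requires affine Kazhdan--Lusztig polynomials far from the fundamental alcove.

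Theorem~\ref{classical} gives the $p$-rank for subspaces of all dimensions in orthogonal and Hermitian spaces, and for all two-step flags in projective spaces, with no condition relating the odd prime $p$ to the rank. With the known cases recalled in \S2, this settles the problem for subspaces in all finite classical polar spaces.

Theorem~\ref{ADE} treats every node $j$ of a simply laced diagram. For large $p$ it states that
\begin{equation}\label{formula}
\Ch L((p-1)\omega_j)=\sum_{\mu:\ (\mu,\alpha_j)>0}m_\mu\,(\mu,\alpha_j)\,\chi(p\mu-\omega_j),
\end{equation}
where roots have squared length $2$ and the $m_\mu$ are the weight multiplicities of the $j$-th fundamental module of the quantum affine algebra. It follows that $\dim L((p-1)\omega_j)$ is a fixed linear combination of the powers $p^e$, with $e$ an exponent of $W$. At minuscule and adjoint nodes we prove (\ref{formula}) for all $p>h$. At the other nodes of type $E$ we prove only an upper bound for all $p>h$, and equality when Lusztig's formula holds. We do not treat type $F_4$ or flags of general type.

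The idea of computing simple characters from tilting multiplicities for a commuting group is not ours. It was developed for exterior algebras by Donkin \cite{Donkin} and by Adamovich and Rybnikov \cite{AR}, and applied by Foulle \cite{Fou1,Fou2}. Here we carry it over to truncated polynomial rings, where we give a different proof of simplicity. Formula (\ref{formula}) comes from Proposition~\ref{KL}, which obtains a Kazhdan--Lusztig basis element by differentiating a $q$-character. The nearest result known to us is that of Bezrukavnikov, Kac and Krylov \cite{BKK}, who compute a different family of values, those of inverse Kazhdan--Lusztig polynomials on the subregular cell.

\section{Oppositeness in polar spaces}

Let $V$ be a $k$-vector space of dimension $N$. Let $\bS(V)$ be the quotient of the symmetric algebra by the ideal generated by the $p$-th powers of the vectors. When $V$ is the natural module of a classical group we put $\sigma_i=\Ch\bS^i(V)$. The numbers $d_i=\dim\bS^i(V)$ are given by
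$$
\sum_id_iz^i=(1+z+\dots+z^{p-1})^N,
$$
and $\sigma_i$ and $d_i$ are zero for $i<0$.

In an $N$-dimensional vector space with a nondegenerate form, two totally singular $r$-subspaces $U$ and $U'$ are opposite when $U^\perp\cap U'=0$. We list the weights $\varpi$ which arise, for $p$ odd.

\begin{example}
In a symplectic space $\varpi=\omega_r$. By \cite{SZ}, the dimension in (\ref{rank}) is $d_{r(p-1)}$ if $2r<N$, and $\frac12(d_{r(p-1)}+p^r)$ if $2r=N$.
\end{example}

\begin{example}
In a Hermitian space over $\F_{q^2}$ with $2r=N$ we have $\varpi=\omega_r$, and the dimension is $d_{r(p-1)}$ \cite[Example 6.1]{Sin}. If $2r<N$ then $\varpi=\omega_r+\omega_{N-r}$. More generally, $\omega_a+\omega_b$ is the weight attached to flags of type $\{a,b\}$ in a projective space.
\end{example}

\begin{example}
In an orthogonal space of any Witt index with $2r\le N-2$ we have $\varpi=\epsilon_1+\dots+\epsilon_r$ in the usual coordinates. For the two classes of maximal subspaces of a hyperbolic space of dimension $2n$, the weights are $\omega_{n-1}$ and $\omega_n$. The maximal subspaces of a space of dimension $2n-1$ give the same matrix as these. Indeed, intersection with a nondegenerate hyperplane identifies them with either class, and the parity of intersection dimensions shows that it respects oppositeness.
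\end{example}

For $p=2$ the modules concerned are spin modules, fundamental modules of symplectic groups or their restrictions, and the modules $L(\omega_a+\omega_b)$ of $\SL(V)$. These are known; see \cite{Fou2} and the account of Adamovich's work in \cite[\S1]{AS}. From now on $p$ is odd.

\section{Some lemmas on $\SL_2$-modules}

Let $E=k^2$ and $\SL_2=\SL(E)$. For $0\le c<p$ the symmetric power $S^c=S^c(E)$ is simple and tilting, so tensor products of such modules are tilting. Let $T(m)$ be the indecomposable tilting module of highest weight $m$. If $m+1=\sum_ia_ip^i$ is the expansion in base $p$, define integers $\gamma_j(m)$ by
\begin{equation}\label{gamma}
\sum_{j\ge0}\gamma_j(m)y^j=(1-y)\prod_{i:\ a_i\neq0}\frac{1-y^{(p-a_i)p^i}}{1-y^{p^{i+1}}}.
\end{equation}
The first lemma is a form of a result of Erdmann \cite{Erdmann}.

\begin{lemma}\label{tilt}
The multiplicity of $T(m)$ as a direct summand of a tilting module $Z$ is $\sum_{j\ge0}\gamma_j(m)\dim Z_{m+2j}$.
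\end{lemma}
\begin{proof}
Put $\tau_n(x)=(x-x^{-1})\Ch T(n-1)$. Let $\Gamma_0=1$, let $\Gamma_a(x)=(x^a-x^{2p-a})/(1-x^{2p})$ for $0<a<p$, and let $\Gamma_{a+pb}(x)=\Gamma_a(x)\Gamma_b(x^p)$ for $0\le a<p$. Write $[n,n']$ for the constant term of $\Gamma_n(x)\tau_{n'}(x^{-1})$. For $Z=T(n'-1)$ the sum in the lemma is $[m+1,n']$. So it suffices to show that $[n,n']=\delta_{nn'}$ for $n\ge0$ and $n'\ge1$.

For $n'<p$ this holds because $\tau_{n'}=x^{n'}-x^{-n'}$ and $\Gamma_n\equiv x^n \pmod{x^p}$. Otherwise write $n=a+pb$ and $n'=a'+pb'$, with $0\le a,a'<p$ and $b'\ge1$. Donkin's tensor product formula \cite{Donkin} gives $\tau_{n'}(x)=u(x)\tau_{b'}(x^p)$, where $u=x^{a'}+x^{-a'}$ if $a'\ne0$ and $u=1$ if $a'=0$. The terms of $\Gamma_au$ with exponent divisible by $p$ add up to $\delta_{aa'}$. Hence $[n,n']=\delta_{aa'}[b,b']$, and induction applies.
\end{proof}

\begin{lemma}\label{lift}
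Let $0\le c_1,\dots,c_n<p$. Every $\SL_2$-endomorphism of $S^{c_1}\otimes\dots\otimes S^{c_n}$ is induced by an $\SL_2$-invariant element of $U(\mathfrak{sl}_2)^{\otimes n}$.
\end{lemma}
\begin{proof}
It is enough to find an equivariant linear section of $U(\mathfrak{sl}_2)\to\End S^c$ for $c<p$, since sections can be tensored. Define equivariant maps $u_r:\mathfrak{gl}(E)^{\otimes r}\to U(\mathfrak{gl}(E))$ by $u_0=1$ and the normal ordering recursion
$$
u_r(x_1,\dots,x_r)=x_1u_{r-1}(x_2,\dots,x_r)-\sum_{i=2}^ru_{r-1}(x_2,\dots,x_1x_i,\dots,x_r),
$$
where $x_1x_i$ is the matrix product. By induction, $u_r(x_1,\dots,x_r)$ acts on $E^{\otimes c}$ as the sum over all ways of applying $x_1,\dots,x_r$ to distinct factors.

Since $c<p$, the symmetrizer splits $S^c$ off $E^{\otimes c}$. It identifies each $\phi\in\End S^c$ with a symmetric tensor in $\mathfrak{gl}(E)^{\otimes c}$, and $u_c(\phi)/c!$ acts as $\phi$. Now apply the homomorphism $U(\mathfrak{gl}_2)\to U(\mathfrak{sl}_2)$ which fixes $\mathfrak{sl}_2$ and sends the identity matrix to $c$.
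\end{proof}

\section{Oppositeness modules for classical groups}

\begin{theorem}\label{classical}
Let $p$ be any odd prime.
\begin{enumerate}
\item[(a)] Let $\G=\SL(V)$, $1\le a<b<N$ and $m=(b-a)(p-1)$. Then
$$
\Ch L((p-1)(\omega_a+\omega_b))=\sum_{j\ge0}\gamma_j(m)\,\sigma_{a(p-1)-j}\,\sigma_{b(p-1)+j}.
$$
\item[(b)] Let $\G=\Spin(V)$, $N\ge5$, $2\le 2r\le N-2$ and $m=(N-2r)(p-1)/2$. Then
$$
\Ch L((p-1)(\epsilon_1+\dots+\epsilon_r))=\sum_{j\ge0}\gamma_j(m)\,\sigma_{r(p-1)-2j}.
$$
\item[(c)] Let $\G$ have type $D_n$, $n\ge3$. Then $\dim L((p-1)\omega_n)$ is $\frac12\binom{2n}{n}$ for $p=3$, and for $p\ge5$ it is
$$
\frac{p^{n-1}}2+\frac1{2p}\sum_{j=0}^{p-1}\sec^{2n-2}\frac{\pi j}p .
$$
\end{enumerate}
\end{theorem}

We prove (a) and (b) together. Let $\lambda$ be the highest weight in question, which is $p$-restricted. In (a) we replace $\G$ by $\GL(V)$. Let $\mathfrak g$ be the Lie algebra of $\G$ and $\G_1$ its Frobenius kernel.

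\subsection*{A commuting action of $\SL_2$}

\begin{proposition}\label{pair}
There is a finite-dimensional $\G$-module $\cS$, with an action of $\SL_2$ commuting with $\G_1\T$, such that the following hold.
\begin{enumerate}
\item[(i)] Each nonzero $\T$-weight space $\cS_\mu$ is a tensor product of modules $S^c$ with $c<p$. The highest weight of $\cS_\lambda$ is $m$.
\item[(ii)] Each $\SL_2$-endomorphism of $\cS_\mu$ is induced by an element of $U(\mathfrak g)$.
\item[(iii)] The $\SL_2$-weight space of weight $m+2j$ is $\bS^{a(p-1)-j}(V)\otimes\bS^{b(p-1)+j}(V)$ in case (a), and $\bS^{r(p-1)-2j}(V)$ in case (b).
\end{enumerate}
\end{proposition}
\begin{proof}
We use the first fundamental theorems of invariant theory, valid in characteristic $p$ by \cite{DP}. The polynomial invariants of vectors and covectors under $\GL(E)$ are generated by contractions. Those of vectors under $\SL(E)$ are generated by $2\times2$ determinants.

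{\it Case (a).} Let $\cS$ be the component of degree $(a+b)(p-1)$ of the $\GL(V)\times\GL(E)$-module
$$
\bS(V\otimes E)\cong\bS(V)^{\otimes2}\cong\bS(E)^{\otimes N}.
$$
Then (iii) is clear. Multiplication into the top degree shows that $\bS^{2p-2-c}(E)\cong\bS^c(E)=S^c$ for $c<p$. This gives (i), with $\cS_\lambda\cong(S^{p-1})^{\otimes(b-a)}$.

The Weyl algebra $\cW$ generated by $V\otimes E$ and its dual acts on $\bS(V\otimes E)$ by multiplications and derivations. By the fundamental theorem and induction on degree, $\cW^{\GL(E)}$ is generated by the quadratic elements through which $\mathfrak{gl}(V)$ acts. The actions of $\mathfrak{sl}_2$ on the $N$ factors $\bS(E)$ come from an equivariant homomorphism $U(\mathfrak{sl}_2)^{\otimes N}\to\cW$. Its image is fixed by the scalars in $\GL(E)$, so it takes $\SL_2$-invariants into $\cW^{\GL(E)}$. Now (ii) follows from Lemma~\ref{lift}.

{\it Case (b).} Let $B$ be the form on $V$, and let $\partial_x$ be the derivation of $\bS(V)$ with $\partial_x(x')=B(x,x')$. Let $\cW$ be the Weyl algebra of the symplectic space $V\otimes E$, on which $\SL_2$ acts by automorphisms. If $e_+,e_-$ is the standard basis of $E$, then $\cW$ acts on $\bS(V)$ by $x\otimes e_-\mapsto x$ and $x\otimes e_+\mapsto-\partial_x$. As before, $\cW^{\SL_2}$ is generated by the elements $x\partial_y-y\partial_x$ through which $\mathfrak g$ acts.

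Write $V$ as an orthogonal sum of $\T$-stable subspaces $V_i$. These are hyperbolic planes $\langle x,y\rangle$ and, if $N$ is odd, one line $\langle z\rangle$ with $B(z,z)=1$. The form on $V_i$ gives an equivariant embedding $\mathfrak{sl}_2\to\cW$, under which commutators induce the natural action on $V_i\otimes E$. The standard generators $(e,f)$ go to $(-\partial_x\partial_y,\,xy)$ for a plane and to $(-\partial_z^2/2,\,z^2/2)$ for the line.

For a plane and $0\le j<p$, the vectors $x^{j+s}y^s$ with $0\le s\le p-1-j$ span an $\mathfrak{sl}_2$-module isomorphic to $S^{p-1-j}$, since $e$ lowers $s$ with coefficient $-s(j+s)$. The same holds with $x$ and $y$ interchanged. For the line, the even and odd parts are $S^{(p-1)/2}$ and $S^{(p-3)/2}$. We extend the action on each of these summands to $\SL_2$. This defines an action on $\bS(V)=\bigotimes_i\bS(V_i)$ which commutes with $\T$, and in which $\bS^d(V)$ is the weight space of weight $N(p-1)/2-d$.

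We claim that $\cW\to\End\bS(V)$ is $\SL_2$-equivariant. The action of $V_i\otimes E$ on $\bS(V_i)$ is made up of $\mathfrak{sl}_2$-maps $E\otimes S^c\to S^{c'}$ with $c,c'<p$ and $c'=c\pm1$. The weights of the $\SL_2$-module $\Hom_{\mathfrak{sl}_2}(E\otimes S^c,S^{c'})$ are even, divisible by $p$, and at most $2p-2$ in absolute value. So they are zero and $\SL_2$ acts trivially, which proves the claim. In particular $\SL_2$ commutes with $\mathfrak g$.

Let $\cS$ be the even part of $\bS(V)$. In a weight space of $\cS$ the parity of the degree in $z$ is fixed. The elements of least degree in $\cS_\lambda$ have degree $r(p-1)$. Thus (i) and (iii) hold, and (ii) follows from Lemma~\ref{lift} as in case (a).
\end{proof}

\subsection*{Proof of Theorem~\ref{classical}(a) and (b)}
For an $\SL_2$-module $Z$, let $\cN(Z)$ be the quotient of $\Hom_{\SL_2}(T(m),Z)$ by the subspace of maps which are not split injections. This is an additive functor. The dimension of $\cN(Z)$ is the multiplicity of $T(m)$ as a summand of $Z$, and $\End_{\SL_2}Z$ induces every linear transformation of $\cN(Z)$.

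Put $\cN=\cN(\cS)$. It is a $\G_1\T$-module with $\cN_\mu=\cN(\cS_\mu)$. By Lemma~\ref{tilt}, (i) and (iii), its character is the right-hand side of the asserted formula, and $\cN_\lambda\neq0$. Each weight of $\cN$ is a weight of the $\G$-module in (iii) with $j=0$. All weights of that module are $\le\lambda$, so they are weights of the Weyl module of highest weight $\lambda$. In particular $L(\lambda)$, which remains simple for $\G_1\T$, is a subquotient $\cN'/\cN''$ of $\cN$.

Premet's theorem \cite{Premet} says that, for odd $p$ and types $A$, $B$ and $D$, a simple module with $p$-restricted highest weight has the same set of weights as the Weyl module. So $\cN'_\mu\ne\cN''_\mu$ for every weight $\mu$ of $\cN$. By (ii) both subspaces are stable under all linear transformations of $\cN_\mu$. Hence $\cN'_\mu=\cN_\mu$ and $\cN''_\mu=0$. Therefore $\cN\cong L(\lambda)$.
\qed

\subsection*{Proof of Theorem~\ref{classical}(c)}
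This part needs no new method. It combines the duality of \cite{AR} with the modular Verlinde formula, in the manner of Foulle \cite{Fou1}. We include the short argument for the case of the duality that we need.

Let $F$ be an orthogonal space of dimension $p-1=2r$. Put $\cS=\Lambda(k^n\otimes F)=\Lambda(F)^{\otimes n}$, with generators $\xi_{is}$ taken from an orthonormal basis of $F$. It is also the tensor product of $p-1$ copies of the spin module $\Lambda(k^n)$. The vector $1$ has highest weight $(p-1)\omega_n$, and the root vectors act by
$$
\sum_s\xi_{is}\xi_{js},\qquad\sum_s\xi_{is}\partial_{js},\qquad\sum_s\partial_{is}\partial_{js}\qquad(i\ne j).
$$
These operators commute with $\mathrm O(F)$.

As $\dim F<p$, every weight space $\bigotimes_i\Lambda^{c_i}F$ is a summand of a tensor power of $F$. The invariants of $\mathrm O(F)$ in a tensor power are spanned by complete contractions \cite{DP}. So $\cS^{\mathrm O(F)}$ is generated from $1$ by the operators $\sum_s\xi_{is}\xi_{js}$. The form on $\cS$ with orthonormal monomials is contravariant, so its rank on $\cS^{\mathrm O(F)}$ is $\dim L((p-1)\omega_n)$. The form is also $\mathrm O(F)$-invariant, so this rank is the multiplicity of the trivial $\mathrm O(F)$-module as a summand of $\cS$. Since $\Lambda(F)\otimes\det\cong\Lambda(F)$, it is half the corresponding multiplicity $M$ for $\mathrm{SO}(F)$.

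If $p=3$ then $\mathrm{SO}(F)$ is a torus, and $M$ is the constant term $\binom{2n}n$ of $(2+z+z^{-1})^n$.

Let $p\ge5$. The root system $D_r$ of $\mathrm{SO}(F)$ has Coxeter number $p-3$; let $Q$ be its root lattice. By \cite{GM}, a tilting module $Z$ with character $\sum a_\nu\chi(\nu)$ has $\sum\det(w)a_{w\cdot0}$ trivial summands, where $w$ runs over the elements of the affine Weyl group with $w\cdot0$ dominant. By Weyl's formula this is a constant times the sum of the coefficients of the $e^\gamma$, $\gamma\in pQ$, in $\Ch Z\prod_\alpha(1-e^\alpha)$, the product being over all roots. Averaging over the characters of $\Z^r/pQ$ turns it into a weighted sum of the values $\Ch Z(z)$ at the complex points with $z_1^p=\dots=z_r^p=\pm1$. The weight of $z$ is proportional to $\prod_{i<j}(c_i-c_j)^2$, where $c_i=z_i+z_i^{-1}$. Taking $Z=k$ shows that the total weight is $1$.

Let $\eta_j=2\cos(2\pi j/p)$ and $P(c)=\prod_{j=0}^r(c-\eta_j)$, so that
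$$
P(2\cos\phi)=-4\sin(\phi/2)\sin(p\phi/2).
$$
If $z_i^p=1$ and $z$ has nonzero weight, then the $c_i$ are the roots of $P$ with one root $\eta_j$ omitted, and the weight is proportional to $P'(\eta_j)^{-2}$. There are $2^rr!$ such points for $j=0$, and half as many for each $j>0$. Also $P'(\eta_0)=p$, and $|P'(\eta_j)|=p/(2\cos(\pi j/p))$ for $j>0$. The points $-z$ have the same weights. So the points $z$ omitting $\eta_j$ have total weight $1/p$ for $j=0$, and $(2/p)\cos^2(\pi j/p)$ for $j>0$.

The character $\prod_i(2+c_i)$ of $\Lambda(F)$ takes at $z$ the value $|P(-2)|/(2+\eta_j)=\sec^2(\pi j/p)$. At $-z$ its value is $p$ if $j=0$ and zero otherwise. Thus
$$
M=p^{n-1}+\frac1p\sum_{j=0}^{p-1}\sec^{2n-2}\frac{\pi j}p,
$$
as required.
\qed

\section{Oppositeness modules for simply laced groups}

Let $R$ be simply laced, with $(\alpha,\alpha)=2$ for all roots, and fix $j\in I$. Put $\nu=|R^+|=\ell h/2$, define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$, and write $i\sim l$ for adjacent nodes. Let $\kappa=\sum_\mu m_\mu e^\mu$ be the ordinary character of the $j$-th fundamental module of the untwisted quantum affine algebra of $R$, at a generic parameter. It is $W$-invariant with highest weight $\omega_j$, does not depend on $p$, and is given explicitly by the Kirillov--Reshetikhin formula \cite{Nakajima}. Set
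$$
\Xi=\sum_{\mu:\ (\mu,\alpha_j)>0}m_\mu\,(\mu,\alpha_j)\,\chi(p\mu-\omega_j).
$$

\begin{theorem}\label{ADE}
Let $p>h$.
\begin{enumerate}
\item[(a)] $\Xi$ is the character of a $\G$-module having $L((p-1)\omega_j)$ as a composition factor. Its dimension is $\sum_ec_ep^e$, where $e$ runs over the exponents of $W$ and the rational numbers $c_e$ do not depend on $p$.
\item[(b)] $\Xi=\Ch L((p-1)\omega_j)$ if Lusztig's character formula holds for the restricted weights of $\G$. In particular this is true for all $p$ above a bound depending only on $R$.
\item[(c)] If $\omega_j$ is minuscule or is the highest root, then $\Xi=\Ch L((p-1)\omega_j)$ for every $p>h$.
\end{enumerate}
\end{theorem}

The next three subsections construct the Kazhdan--Lusztig basis element from which the theorem follows.

\subsection*{The spherical module}
We recall some standard facts \cite{Lusztig,Soergel}. Give $X\rtimes W$ the length function defined by the alcove on which $-1<(x,\alpha)<0$ for all $\alpha>0$. Its Hecke algebra over $\Z[v^{\pm1}]$ has basis $H_x$, with $(H_s+v)(H_s-v^{-1})=0$ for simple reflections $s$. The bar involution is given by $\overline v=v^{-1}$ and $\overline{H_x}=H_{x^{-1}}^{-1}$. Write $H_i=H_{s_i}$.

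Let $\cM$ be the module induced from the character $H_i\mapsto v^{-1}$ of the finite Hecke algebra. It has the basis $M_\mu=H_x\otimes1$, where $\mu\in X$ and $x$ is shortest in $t_\mu W$. We have $H_iM_\mu=M_{s_i\mu}$ if $(\mu,\alpha_i)<0$, and $H_iM_\mu=v^{-1}M_\mu$ if $(\mu,\alpha_i)=0$. Hence each $H_i$ has a symmetric matrix in this basis. The Kazhdan--Lusztig element $\underline M_\mu$ is the unique bar-invariant element of $M_\mu+\sum_{\mu'}v\Z[v]M_{\mu'}$.

The Bernstein elements identify $\cM$ with $\Z[v^{\pm1}][X]$, so that $M_\lambda=e^\lambda$ for dominant $\lambda$, and
\begin{equation}\label{DL}
H_if=v^{-1}s_if+(v^{-1}-v)\frac{f-s_if}{1-e^{-\alpha_i}},\qquad
\overline{e^\mu}=v^{-\nu}H_{w_0}^{-1}e^{w_0\mu}.
\end{equation}
The second formula comes from $H_{w_0}H_{t_{-\lambda}}=H_{t_{-w_0\lambda}}H_{w_0}$ for dominant $\lambda$.

If $\mu=x\lambda$ with $\lambda$ dominant and $x\in W$ shortest, then $M_\mu=\overline{H_x}e^\lambda$. Put $E_\mu=v^{\ell(x)}M_\mu$. Since
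$$
v\overline{H_i}f=v^2s_if+(1-v^2)\frac{f-s_if}{e^{\alpha_i}-1},
$$
induction on $\ell(x)$ shows that $E_\mu-e^\mu$ is a $\Z[v]$-combination of the $e^{\mu'}$ with $|\mu'|<|\mu|$. So the $E_\mu$ form a $\Z[v]$-basis of $\Z[v][X]$. We write $[M_\mu]f$ and $[E_\mu]f$ for the coordinates of $f$ in the two bases.

\begin{lemma}\label{atom}
If $\eta\ne w_0\omega_j$ is antidominant, then $[E_\eta]e^{w_0\omega_j}\in v\Z[v]$.
\end{lemma}
\begin{proof}
We use the familiar duality for Demazure characters (cf.\ \cite{vdK}). Set $v=0$, and let $\langle f,f'\rangle$ be the constant term of $ff'\prod_{\alpha>0}(1-e^\alpha)$. The operator $f\mapsto(f-s_if)/(e^{\alpha_i}-1)$ is self-adjoint, because $s_i$ permutes the positive roots other than $\alpha_i$. It does not increase the lengths of weights. If $\lambda$ is dominant and $\langle e^{\mu'},e^\lambda\rangle\ne0$, then $-\mu'-\lambda$ is a sum of positive roots, so either $\mu'=-\lambda$ or $|\mu'|>|\lambda|$.

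Suppose that $\langle E_\mu,e^{-\eta}\rangle\ne0$. Moving the operators which define $E_\mu$ to the other side gives $|\eta|\ge|\mu|$. Expanding $E_\mu$ then shows that only its leading term can contribute, and that $\mu=\eta$. Thus $[E_\eta]f=\langle f,e^{-\eta}\rangle$.

By the denominator formula, $\langle e^{w_0\omega_j},e^{-\eta}\rangle\ne0$ requires $\rho-\omega_{j^*}-\eta\in W\rho$. This weight is dominant, so it would equal $\rho$, giving $\eta=w_0\omega_j$.
\end{proof}

\subsection*{Derivatives of a $q$-character}
Let $\mathcal X$ be the Frenkel--Reshetikhin $q$-character of the fundamental module. (This $q$ is unrelated to the order of the field.) It is a Laurent polynomial in variables $Y_{i,a}$, with $i\in I$ and $a\in\Z$. The ring homomorphism $\beta:Y_{i,a}\mapsto e^{\omega_i}$ sends it to $\kappa$. Put $A_{i,a}=Y_{i,a-1}Y_{i,a+1}\prod_{l\sim i}Y_{l,a}^{-1}$. We need three results of Frenkel and Mukhin \cite[\S\S4--6]{FM}.
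\begin{enumerate}
\item[(Q1)] $\mathcal X$ is the sum of $Y_{j,0}$ and of monomials $Y_{j,0}\prod A_{i,a}^{-n_{i,a}}$, with $n_{i,a}\ge0$, which after cancellation involve only variables $Y_{i,a}$ with $a>0$.
\item[(Q2)] For each $l$, $\mathcal X$ lies in the ring $\mathcal K_l$ generated by the $Y_{i,a}^{\pm1}$ with $i\neq l$ and the elements $Y_{l,a}(1+A_{l,a+1}^{-1})$.
\item[(Q3)] $\mathcal X$ is fixed by the substitution $Y_{i,a}\mapsto Y_{i^*,h-a}^{-1}$.
\end{enumerate}
The last is their description of the $q$-character of the dual module, combined with the diagram automorphism $i\mapsto i^*$.

Define additive maps $D_i$ from Laurent polynomials to $\cM$ by
$$
D_i(Y_{l,a})=\delta_{il}v^{-a}e^{\omega_l},\qquad D_i(FF')=D_i(F)\beta(F')+\beta(F)D_i(F').
$$
Let $\mathfrak m$ run over the monomials of $\mathcal X$, with multiplicity, and put
$$
g_i=D_i\mathcal X,\qquad f_i=\sum_{\mathfrak m}\sum_an_{i,a}(\mathfrak m)\,v^{-a}\beta(\mathfrak m).
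$$
Let $C$ be the matrix with $C_{ii}=v+v^{-1}$, with $C_{il}=-1$ for $i\sim l$, and with all other entries zero. Then $D_iA_{l,a}=v^{-a}C_{il}e^{\alpha_l}$, so
\begin{equation}\label{fg}
\sum_lC_{il}f_l=\delta_{ij}\kappa-g_i .
\end{equation}
By (Q1), $g_i\in\delta_{ij}e^{\omega_j}+v^{-1}\Z[v^{-1}][X]$. Together with (Q3) this gives
\begin{equation}\label{sym}
w_0\bigl(g_i|_{v\mapsto v^{-1}}\bigr)=-v^hg_{i^*},\qquad v^hg_i\in\Z e^{w_0\omega_j}+v\Z[v][X].
\end{equation}

\begin{lemma}\label{action}
We have $H_lg_i=v^{-1}g_i-C_{il}g_l$ and $H_lf_i=v^{-1}f_i+\delta_{il}g_i$.
\end{lemma}
\begin{proof}
We show that $H_lD_iF=v^{-1}D_iF-C_{il}D_lF$ for all $F\in\mathcal K_l$. The ring $\beta(\mathcal K_l)$ consists of $s_l$-invariants, and $H_l$ is linear over these. So it suffices to take $F$ to be a generator.

The case $F=Y_{i',a}^{\pm1}$ with $i'\ne l$ is clear. For $F=Y_{l,a}(1+A_{l,a+1}^{-1})$, put $\omega=\omega_l$ and $\omega'=s_l\omega_l$. Then $v^aD_iF$ is $e^\omega-v^{-2}e^{\omega'}$ for $i=l$, is $v^{-1}e^{\omega'}$ for $i\sim l$, and is zero otherwise. The identity follows from
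$$
H_le^{\omega'}=ve^\omega,\qquad H_le^\omega=v^{-1}e^{\omega'}+(v^{-1}-v)e^\omega .
$$
This proves the first formula. The second follows from (\ref{fg}), since $H_l\kappa=v^{-1}\kappa$ and $C$ is nonsingular.
\end{proof}

Thus the $g_i$ transform by the reflection representation of the finite Hecke algebra, which also underlies Chari's braid group action on monomials \cite{Chari}. The next lemma is a computation in that representation, with the $g_i$ regarded as a basis.

\begin{lemma}\label{refl}
Let $y\in W$ and $i\in I$.
\begin{enumerate}
\item[(i)] $v^\nu H_{w_0}g_i=-v^hg_{i^*}$.
\item[(ii)] If $ys_i>y$, then $\overline{H_y}g_i=\sum_lc_lg_l$ with $c_l\in\Z[v]$. Moreover $c_l(0)=0$ unless $ys_i$ is the product $s_l\cdots s_i$ along the shortest path from $l$ to $i$.
\item[(iii)] In all cases $v\overline{H_y}g_i\in\sum_l\Z[v]g_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The composite of $v^\nu H_{w_0}$ with $g_i\mapsto g_{i^*}$ commutes with every $H_l$, so it is a scalar. As $\det(vH_l)=-v^2$, the scalar is $\pm v^{2\nu/\ell}=\pm v^h$. At $v=1$ the $g_i$ transform like the simple roots, which fixes the sign.

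(ii) We use induction on $\ell(y)$, the case $y=1$ being trivial. Choose $b$ with $ys_b<y$, and write $y=y'y''$ with $y'$ shortest in $y\langle s_i,s_b\rangle$. Then either $y''=s_b$, or $b\sim i$ and $y''=s_is_b$. From $\overline{H_l}g_i=vg_i-C_{il}g_l$ we get
$$
\overline{H_{y''}}g_i=
\begin{cases}
vg_i&\text{if $y''=s_b$ and $b\not\sim i$,}\\
vg_i+g_b&\text{if $y''=s_b$ and $b\sim i$,}\\
vg_b&\text{if $y''=s_is_b$.}
\end{cases}
$$
Induction applies to $\overline{H_{y'}}g_i$ and $\overline{H_{y'}}g_b$, so $c_l\in\Z[v]$. If $c_l(0)\ne0$, we are in the middle case and $y=y's_b$ is the product along the path from $l$ to $b$. Since $y's_i>y'$, the next-to-last node of this path is not $i$. The diagram is a tree, so appending $i$ gives the shortest path from $l$ to $i$.

(iii) If $ys_i<y$ then $\overline{H_y}g_i=-v^{-1}\overline{H_{ys_i}}g_i$, so (ii) applies in both cases.
\end{proof}

\subsection*{A Kazhdan--Lusztig basis element}

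\begin{proposition}\label{KL}
We have $\underline M_{s_j\omega_j}=f_j$.
\end{proposition}
\begin{proof}
By (\ref{DL}), (\ref{sym}) and Lemma~\ref{refl}(i),
$$
\overline{g_i}=v^{-\nu}H_{w_0}^{-1}(-v^hg_{i^*})=g_i .
$$
Since $\kappa$ and $C$ are bar-invariant, (\ref{fg}) shows that $f_j$ is bar-invariant. It remains to prove that $[M_\mu]f_j\in\delta_{\mu,s_j\omega_j}+v\Z[v]$.

Suppose first that $\mu\notin W\omega_j$. Let $\eta$ be the antidominant weight in $W\mu$, let $z$ be the longest element of its stabilizer, and let $w$ be longest with $w\eta=\mu$. Then $M_\mu=v^{\ell(z)}H_wM_\eta$ and $E_\eta=v^{\nu-\ell(z)}M_\eta$. Also $H_{w^{-1}}=\overline{H_y}H_{w_0}$ for $y=w^{-1}w_0$. Since the $H_i$ have symmetric matrices,
$$
[M_\mu](vg_i)=[E_\eta]\bigl(v^{\nu+1}H_{w^{-1}}g_i\bigr)=-[E_\eta]\bigl(v\overline{H_y}\,v^hg_{i^*}\bigr).
$$
By Lemma~\ref{refl}(iii) and (\ref{sym}), the last element in parentheses lies in $\Z e^{w_0\omega_j}+v\Z[v][X]$. Lemma~\ref{atom} now gives $[M_\mu]g_i\in\Z[v]$. We also have $[M_\mu]\kappa\in\Z[v]$, because $\kappa\in\Z[X]$. The entries of $C^{-1}$ lie in $v\Z[[v]]$, so (\ref{fg}) yields $[M_\mu]f_j\in v\Z[v]$.

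Now consider the orbit $W\omega_j$. No weight of $\kappa$ is longer than $\omega_j$, so $[M_{\omega_j}]f_j=0$ and $[M_{\omega_j}]g_l=\delta_{lj}$. Let $\mu=x\omega_j$ with $x$ shortest, and let $(\mu,\alpha_i)>0$. Lemma~\ref{action} gives
$$
[M_{s_i\mu}]f_j=[M_\mu]\overline{H_i}f_j=v[M_\mu]f_j+\delta_{ij}[M_{\omega_j}]\overline{H_{x^{-1}}}g_j .
$$
When $i=j$ we have $x^{-1}s_j>x^{-1}$. By Lemma~\ref{refl}(ii), the last term is then $1$ for $x=1$ and lies in $v\Z[v]$ otherwise. Induction on $\ell(x)$ finishes the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{ADE}}
For $\mu\in X$, let $\lambda_\mu$ be the dominant weight in the dot orbit $W\cdot p\mu$, and write $\chi(p\mu)=\varepsilon_\mu\chi(\lambda_\mu)$. Let $\Psi$ be the additive map on $\cM$ which sets $v=1$ and sends $e^\mu$, and hence $M_\mu$, to $\chi(p\mu)$. In this notation Lusztig's formula reads
\begin{equation}\label{LCF}
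\Ch L(\lambda_\mu)=\varepsilon_\mu\Psi(\underline M_\mu).
\end{equation}
Indeed, its usual form is
$$
\Ch L(y\cdot(-2\rho))=\sum_x(-1)^{\ell(y)-\ell(x)}P_{x,y}(1)\chi(x\cdot(-2\rho)),
$$
where $x$ and $y$ are longest in $Wx$ and $Wy$, and translations are scaled by $p$. If $x^{-1}\in t_\mu W$ then $x\cdot(-2\rho)=\lambda_{-w_0\mu}$. The numbers $P_{x,y}(1)=P_{x^{-1},y^{-1}}(1)$ are the coefficients of the elements $\underline M$ at $v=1$ \cite[Proposition 3.4]{Soergel}, and they are unchanged by the automorphism $-w_0$.

For restricted weights, (\ref{LCF}) holds when $p$ is large \cite{AJS}, with an explicit bound in \cite{Fiebig}. For every $p>h$ it holds for the quantum group at a primitive $p$-th root of unity \cite{ABG}. Let $\widetilde L$ be a reduction modulo $p$ of the simple quantum module of highest weight $\lambda_{s_j\omega_j}=p\omega_j-\alpha_j$ (see \cite[II.H]{Jantzen}). It has $L(p\omega_j-\alpha_j)$ as a composition factor exactly once, and its composition factors are among those of the Weyl module. A monomial of weight $\mu$ has $\sum_an_{j,a}=(\omega_j-\mu,\omega_j)$, so Proposition~\ref{KL} gives
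$$
\Ch\widetilde L=-\Psi(f_j)=-\sum_\mu m_\mu(\omega_j-\mu,\omega_j)\chi(p\mu).
$$

The weight $-\omega_j$ lies on exactly one wall of the fundamental alcove. The translation functor $\mathcal T$ to this wall is exact and sends $\chi(p\mu)$ to $\chi(p\mu-\omega_j)$. It sends $L(p\omega_j-\alpha_j)$ to $L((p-1)\omega_j)$, because the latter weight is in the upper closure of the alcove of the former \cite[II.7.11, II.7.15]{Jantzen}. We pair $\mu$ with $s_j\mu$, using
$$
\chi(ps_j\mu-\omega_j)=-\chi(p\mu-\omega_j),\qquad(\mu-s_j\mu,\omega_j)=(\mu,\alpha_j).
$$
This gives $\Ch\mathcal T\widetilde L=\Xi$, which proves (b) and the first assertion of (a).

Let $\Pi(x)=\prod_{\alpha>0}(x,\alpha)/(\rho,\alpha)$. The dimension of $\Xi$ is
$$
\tfrac12\sum_\mu m_\mu(\mu,\alpha_j)\Pi(\rho-\omega_j+p\mu).
$$
Up to a constant, its coefficient of $p^e$ is obtained by applying $\sum m_\mu(\mu,\alpha_j)\mu^e$ to $\Pi$ as a differential operator and evaluating at $\rho-\omega_j$. This element of the symmetric algebra is a multiple of a directional derivative of the invariant $\sum m_\mu\mu^{e+1}$. If $e$ is not an exponent, that invariant is a sum of products of two invariants of positive degree. Its derivative then lies in the ideal generated by such invariants. This ideal annihilates $\Pi$, the alternating polynomial of least degree. So (a) is proved.

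To prove (c), let $L(p\mu+w\cdot0)$ be a composition factor of $\widetilde L$, where $\mu\in\omega_j+\Z R$ and $w\in W$. Since $|(w\rho,\alpha)|<p$ for all roots, $\mu$ is dominant. For the same reason, an affine reflection which lowers a weight of this form does not raise its component $\mu$. The strong linkage principle therefore gives $\mu\le\omega_j$. Under the hypothesis of (c), $\mu$ is $0$ or $\omega_j$. If $\mu=0$, the factor is trivial and is killed by $\mathcal T$. So it suffices to show that $\mu=\omega_j$ forces $w=s_j$.

Let $\mu=\omega_j$. Then $w\neq1$, and by dominance every reduced word $s_{i_1}\cdots s_{i_n}$ for $w$ has $i_1=j$. Let $\Theta_i$ be the wall-crossing functor for $s_i$. If $y\cdot0<ys_i\cdot0$ are dominant, then $L(ys_i\cdot0)$ is a composition factor of $\Theta_iL(y\cdot0)$ \cite[II.7.20]{Jantzen}. Removing the letters of $w$ from the right, we find that $\Theta_{i_1}\cdots\Theta_{i_n}\widetilde L\ne0$.

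On characters, $\Theta_i\Psi(f)=\Psi((1-s_i)f)$. At $v=1$, Lemma~\ref{action} gives
$$
(1-s_l)f_j=-\delta_{lj}g_j,\qquad(1-s_l)g_i=C_{il}g_l .
$$
Hence every reduced word for $w$ is a walk in the Dynkin diagram from $j$ to $j$. If $n>1$, such a walk contains three consecutive nodes $a,b,a$. Replacing them by $b,a,b$ gives another reduced word, which must also be such a walk. Then either the new walk starts at $b\neq j$, or the preceding node is adjacent to both $a$ and $b$. Both are impossible, the second because the diagram is a tree. Thus $w=s_j$.
\qed

\section{Examples}
By (\ref{rank}), the $p$-ranks are the $t$-th powers of the dimensions below.

\begin{example}
Take the maximal subspaces of a Hermitian space of dimension $N=2n+1$. Here $m+1=p$, and for $p>n$ Theorem~\ref{classical}(a) gives the dimension
$$
d_{n(p-1)}^2-d_{n(p-1)-1}^2 .
$$
For $N=5$ and $p=3$ this is $45^2-30^2=1125$, in agreement with \cite{AS}. For $N=7$ and $p=3$ one more term of (\ref{gamma}) contributes, and the dimension is $357^2-266^2-1=56692$.
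\end{example}

\begin{example}
For lines in an $8$-dimensional orthogonal space with $p=3$, Theorem~\ref{classical}(b) gives $266-2\cdot36+1=195$. This agrees with the value $(4p^5+p)/5$ recorded in \cite{ISX} for the twisted triality hexagon, which involves the same module. For $N=12$, $p=3$ and $r=1,\dots,5$ we obtain
$$
76,\quad1143,\quad6776,\quad13463,\quad29964 .
$$
For maximal subspaces of a $10$-dimensional hyperbolic space, part (c) gives
$$
(17p^7+56p^5+315p^4+98p^3+144p)/630 .
$$
\end{example}

\begin{example}
For the node $1$ of $E_6$, the sum (\ref{formula}) has six terms, as does the resolution in \cite[Example 6.3]{Sin}. When the dimension given there is multiplied out it becomes
$$
(3p^{11}+440p^8+847p^7+5390p^5+10120p^4+4320p)/21120 .
$$
The powers that occur are the exponents of $E_6$, as Theorem~\ref{ADE}(a) requires.

For the minuscule node of $E_7$ there are twelve terms, and the formula holds for $p\ge19$. If $\omega_j$ is the highest root, then for all $p>h$,
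$$
\Ch L((p-1)\omega_j)=2\chi(p\alpha_j-\omega_j)+\sum_{\alpha\in R,\ (\alpha,\alpha_j)=1}\chi(p\alpha-\omega_j).
$$
This gives the $p$-rank for the long root geometry of $E_8$ whenever $p\ge31$. For the node $1$ of $E_8$ and large $p$, formula (\ref{formula}) applies with $m_\mu=1$ on the $2160$ vectors of squared length $4$ and $m_\mu=8$ on the roots.
\end{example}

\end{document}
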